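# Soliton molecules without phase locking: Long-lived clusters of detuned light bullets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three-dimensional light bullets bind into rotating rings and rigid polyhedra in a uniform medium with competing quadratic and cubic nonlinearities. The bullets have slightly different propagation constants, so their relative phases run, and the bond is the force that survives averaging. In the weak-binding limit the clusters withstand small input noise of any form over a distance at least inversely proportional to its amplitude. This distance can exceed any power of the rotation period.

Solitons attract and repel each other like particles, and it is natural to try to assemble them into molecules. In a uniform conservative medium the obstacle is the phase: the force between two solitons depends on their phase difference, which drifts as they exchange energy. Here we let the phases run on purpose. The leading force then averages out, and in three dimensions the next one can have a potential well. We prove that this well holds clusters together in the full wave equations, with no symmetry imposed on the perturbations.

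Our building blocks are two-color light bullets, which are localized in both transverse coordinates and in time and do not collapse in quadratic media [1]. Building on the planar clusters of Ref. [2], Crasovan *et al.* [3] arranged identical bullets on a ring with a staircase phase in a quadratic-cubic medium. In their simulations, rings of four to six bullets survived for thousands of diffraction lengths before breaking up. Similar metastable rings were later found numerically in cubic-quintic media [4] and for quantum droplets in two [5] and three [6] dimensions. Stable molecules have been reported when a nonlocal response [7] or a third condensate species [8] is available. For well separated identical solitons in a local conservative medium, Malomed [9] derived the interaction potential and found orbiting pairs to be unstable. Rigorous work includes the existence of stationary clusters [10], the stability of solitons that move apart [11], and the attraction or repulsion of a one-dimensional pair over about one interaction length [12]. We know of no earlier proof that a bound three-dimensional cluster in a uniform local conservative medium survives arbitrarily many revolutions under general perturbations.

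The mean force of a rapid oscillation is Kapitza's idea [13]. Unequal amplitudes are a known way to suppress the interaction of fiber solitons [14], and effective forces in nearly integrable one-dimensional bound states were studied in Ref. [15]. What is new here is the three-dimensional well and the stability theorem.

We use the model of Ref. [3], with equal dispersions at the two frequencies as in that work:

$$
\begin{aligned}
iu_Z+\tfrac12\Delta u+u^*v-\alpha(|u|^2+2|v|^2)u&=0,\\
iv_Z+\tfrac14\Delta v-\beta v+u^2-2\alpha(2|u|^2+|v|^2)v&=0.
\end{aligned}\tag{1}
$$

Here $u$ and $v$ are the fundamental and second-harmonic envelopes, $\Delta$ acts on $x=(X,Y,T)$, $\alpha$ is the defocusing Kerr coefficient, and $\beta$ is the mismatch. The energy $E=\int(|u|^2+|v|^2)$ is conserved, and so is the Hamiltonian

$$
H=\tfrac12\int\Big[|\nabla u|^2+\tfrac14|\nabla v|^2+\beta|v|^2-2\,\mathrm{Re}(u^{*2}v)+\alpha(|u|^4+4|u|^2|v|^2+|v|^4)\Big].
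$$

Put $\psi=(u,v/\sqrt2)$, $q=\mathrm{diag}(1,2)$, $\langle f,g\rangle=2\,\mathrm{Re}\int f^*\!\cdot g$ and $\Omega(f,g)=\langle if,g\rangle$. Then (1) reads $\psi_Z=-i\nabla H(\psi)$. The equation is subcritical in $H^1(\mathbb R^3)$, so a solution continues as long as its $H^1$ norm is bounded. All operators below are real-linear.

We need three properties of a single bullet.

**Lemma 1.** *Let $\alpha,\beta>0$, with $\alpha\beta$ sufficiently small. On an interval of $\kappa$ there is a smooth family of solutions $e^{i\kappa qZ}R$, with $R=(u_0,v_0/\sqrt2)$ real and radial. With $a=\sqrt{2\kappa}$, they have the following properties.*

*(i) $dE/d\kappa>0$. The Hessian of $H+\kappa E$ at $R$ is $H^1$-coercive on the $\Omega$-orthogonal complement of the eight vectors $\partial_{x_k}R$, $ix_kqR$, $iqR$, $\partial_\kappa R$.*

*(ii) As $r=|x|\to\infty$, $u_0=u_\infty e^{-ar}/r+O(e^{-2ar})$ with $u_\infty\ne0$, and $v_0=O(e^{-3ar/2})$. These estimates can be differentiated in $x$. All derivatives of $R$ in $x$ and $\kappa$ are $O(e^{-a'r})$ for every $a'<a$.*

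*(iii) Writing $\kappa'=d\kappa/dE$, the function $E\kappa'-a^2$ has a simple zero at some energy $E_*$ and is positive just below it.*

*Proof.* The scaling $R(x)=\kappa\tilde R(\sqrt\kappa\,x)$ leaves only the parameters $\beta/\kappa$ and $\alpha\kappa$. When both vanish, $u_0=\kappa U(ax)/\sqrt2$ and $v_0=\kappa V(ax)$, where

$$
-\Delta U+U=UV,\qquad-\Delta V+4V=U^2.\tag{2}
$$

This system has a positive radial solution whose real linearization has one negative direction and a kernel spanned by the translations. This is a case of Theorem 1.1 of Chen and Wang [16], and the Appendix gives a short proof of it. In the imaginary directions $(iu_0f,iv_0g)$ the second-order variation is

$$
\int\Big[\tfrac12u_0^2|\nabla f|^2+\tfrac18v_0^2|\nabla g|^2+\tfrac12u_0^2v_0(2f-g)^2\Big],
$$

which vanishes only along $iqR$. Since $E\propto\kappa^{1/2}$ is increasing, Weinstein's argument [17] gives (i). The implicit function theorem continues the solution to small $\beta/\kappa$ and $\alpha\kappa$, and (i) is an open condition.

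The bounds $O(e^{-a'r})$ are the usual decay estimates for the stationary equations and their derivatives. The equation for $v_0$ has linear decay rate $\sqrt{8\kappa+4\beta}>2a$ and source $4u_0^2$, which gives the bound on $v_0$. Hence $(ru_0)''=[a^2+O(e^{-3ar/2})]\,ru_0$, and $ru_0$ is a nonzero multiple of the Jost solution. This proves (ii).

By scaling, $(H+\kappa E)(R)=\kappa^{3/2}F(\beta/\kappa,\alpha\kappa)$ with $F$ smooth, and the $\kappa$-derivative of this quantity is $E$. The partial derivatives of $F$ at the origin are $F_1=\frac12\int v_0^2>0$ and $F_2=\frac12\int(u_0^4+4u_0^2v_0^2+v_0^4)>0$, evaluated at $\kappa=1$, $\alpha=\beta=0$. Therefore

$$
E-2\kappa\frac{dE}{d\kappa}=\kappa^{1/2}\Big[F_1\frac\beta\kappa-5F_2\,\alpha\kappa+O\Big(\frac{\beta^2}{\kappa^2}+\alpha^2\kappa^2\Big)\Big].
$$

For $\kappa=t\sqrt{\beta/\alpha}$ the bracket is $\sqrt{\alpha\beta}\,[F_1/t-5F_2t+O(\sqrt{\alpha\beta})]$, in $C^1$ on compact intervals of $t>0$. This proves (iii). ∎

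We fix such a medium and label the bullets by their energy. A cluster is a superposition

$$
\Phi_0(z)=\sum_{j=1}^NR_j,\qquad R_j(x)=e^{iq[P_j\cdot(x-y_j)/E_j-\vartheta_j]}R_{E_j}(x-y_j),\tag{3}
$$

where $z=(y_j,\vartheta_j,P_j,E_j)_j$ collects the positions, phases, momenta and energies. Write $r_{ij}=|y_i-y_j|$, $\vartheta_{ij}=\vartheta_i-\vartheta_j$ and $\bar y=N^{-1}\sum y_j$. We shall find that two bullets with slightly different propagation constants $\kappa_i,\kappa_j$ feel the mean potential

$$
U_{\rm eff}(r)=\frac{(4\pi u_\infty^2)^2}{2E(\kappa_i-\kappa_j)^2}\,\frac{e^{-2ar}}{r^2}\Big[\Big(a+\frac1r\Big)^2-E\kappa'\Big].\tag{4}
$$

The repulsive term comes from the quiver of the positions, and the attractive term from the oscillating exchange of energy. If $E\kappa'$ slightly exceeds $a^2$, attraction wins at long range, while the geometric term $1/r$ makes repulsion win at shorter range. For the integrable one-dimensional cubic equation the term $1/r$ is absent and $E\kappa'=a^2$, so the bracket vanishes, as it should.

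The parameters are chosen as follows. Take $E_0<E_*$ close to $E_*$, and from now on evaluate $\kappa,\kappa',a,u_\infty$ at $E_0$. Define $d$, $h$ and $\delta$ by

$$
(a+1/d)^2=E_0\kappa',\qquad h^7=4\pi u_\infty^2e^{-ad}/d,\qquad\delta=h^3 .
$$

As $E_0\uparrow E_*$ we have $d\to\infty$, and $h$ is exponentially small in $d$. Fix a Diophantine vector $\omega\in\mathbb R^N$, for example the square roots of $N$ distinct primes, and put $\omega_{ij}=\omega_i-\omega_j$. Set

$$
A(r)=\frac dr\,e^{-a(r-d)},\qquad S=-\sum_{i<j}\frac{A(r_{ij})\sin\vartheta_{ij}}{\omega_{ij}} .
$$

We remove the quiver by defining slow variables $p_j,I_j$ through

$$
P_j=h^4(p_j-\nabla_{y_j}S),\qquad E_j=E_0-\delta\,\omega_j/\kappa'+h^4(I_j-\partial_{\vartheta_j}S).\tag{5}
$$

A *shape* is a configuration $\zeta_1,\dots,\zeta_N$ with $\sum\zeta_j=0$ and minimal distance 1. Its *bonds* are the pairs at distance 1. We treat two kinds.

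- A *ring* is a regular $N$-gon in the $XY$ plane, with $N\ge2$, $N\ne4$, together with any rotation parameter $\nu\ne0$.
- A *rigid shape* is one for which every nearby configuration with the same bond lengths is congruent to it. The tetrahedron and the octahedron are examples. Here we set $\nu=0$.

Let $\mathbf e$ be the unit vector along $T$. The deviation of a cluster from its shape is

$$
\mathrm{dev}(z)=\min_{\mathsf O}\ \max_{k,\ \text{bonds }ij}\Big\{\Big|r_{ij}-d-\frac1{2a}\Big|,\ \Big|\frac{y_k-\bar y}d-\mathsf O\zeta_k\Big|,\ \Big|\frac{d}{E_0}p_k-\nu\,\mathbf e\times\mathsf O\zeta_k\Big|\Big\}.
$$

The minimum is over orthogonal maps, which for a ring must preserve the $XY$ plane.

**Theorem.** *Fix a medium as in Lemma 1, a ring or a rigid shape, $\omega$, an integer $m\ge6$ and $\eta>0$. There are $\eta',c,C>0$ such that the following holds for all $E_0<E_*$ close enough to $E_*$. Let $z^0$ have arbitrary phases and satisfy*

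$$
E_j=E_0-\delta\,\omega_j/\kappa',\qquad\sum P_j=0,\qquad\mathrm{dev}(z^0)\le\eta'.
$$

*Then there is an input $\psi_*$ with $\|\psi_*-\Phi_0(z^0)\|_{H^1}\le Ch^6$ and with this property. If*

$$
\|\psi(0)-\psi_*\|_{H^1}\le\rho,\qquad h^m\le\rho\le h^5,
$$

*then there is a $C^1$ path $z(Z)$ such that, for all $0\le Z\le c/\rho$, the solution of (1) satisfies*

$$
\|\psi(Z)-e^{i\kappa qZ}\Phi_0(z(Z))\|_{H^1}\le Ch^4,\qquad\mathrm{dev}(z(Z))\le\eta,\qquad|E_j(Z)-E_j(0)|\le Ch^4 .
$$

*A ring turns with mean angular velocity $(\nu+O(\eta))h^4/d^2$.*

The hypotheses hold, for instance, with $y_j=(d+\frac1{2a})\zeta_j$ and $p_j=\nu E_0\,\mathbf e\times\zeta_j/d$. For small $\eta$, a ring completes at least a constant times $h^4/(d^2\rho)$ revolutions. The plain superposition (3) is an admissible input with $\rho=Ch^6$, and already its number of revolutions tends to infinity with $d$. Since $m$ is arbitrary, inputs near $\psi_*$ outlive any power of the rotation period.

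The proof has four steps. We correct the superposition, derive the effective potential, control the radiation, and confine the shape. We work in the frame rotating with $\kappa$, where the Hamiltonian is

$$
K=H+\kappa E=\tfrac12\langle M_0\psi,\psi\rangle+G(\psi),\qquad M_0=\mathrm{diag}\big(-\tfrac12\Delta+\kappa,\ -\tfrac14\Delta+2\kappa+\beta\big),
$$

and $G$ contains the cubic and quartic terms.

Introduce the scaled coordinates $\hat z=(y,\vartheta,\hat P,\hat E)$, with $\hat P_j=P_j/\delta$ and $\hat E_j=(E_j-E_0)/\delta$. Let $\mathcal D$ be the domain where all $r_{ij}>d-1$ and $|\hat P|,|\hat E|$ are less than a large constant. For a function on $\mathcal D$, the notation $O(\delta^k)$ bounds the function and each of its $\hat z$-derivatives, uniformly in $d$. Fields are measured in every $H^s$, and operators in the $L^2$ operator norm. A derivative in the unscaled coordinates $z$ costs at most $\delta^{-1}$. We fix $a'<a$ so close to $a$ that

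$$
e^{-a'd}\ll\delta^2,\qquad e^{-3a'd/2}\ll\delta^3 .
$$

Firstly, we make the family (3) invariant to high order, by the usual slow-manifold iteration [18]. By Galilean invariance, each $R_j$ alone solves $\psi_Z=-i\nabla K$ when its parameters follow the vector field

$$
\mathcal X_0:\qquad\dot y_j=P_j/E_j,\quad\dot\vartheta_j=\kappa-\kappa(E_j)-|P_j|^2/2E_j^2,\quad\dot P_j=0,\quad\dot E_j=0 .
$$

Components of vector fields always refer to $z$, and $\mathcal Xf$ is the derivative of $f$ along $\mathcal X$. If $\mathcal X=\mathcal X_0+O(\delta^2)$, then $f=O(\delta^k)$ implies $\mathcal Xf=O(\delta^{k+1})$.

**Lemma 2.** *For every $n\ge2$ there is a map $\Phi=\Phi_0+O(\delta^2)$, equivariant under Euclidean motions, such that*

$$
\mathcal E:=-i\nabla K(\Phi)-\mathcal X\Phi=O(\delta^n).\tag{6}
$$

*Here $\mathcal X=\mathcal X_0+O(\delta^2)$ is the Hamiltonian vector field of $K\circ\Phi$ for the form $\Phi^*\Omega$. The Hessian $L=K''(\Phi)$ is uniformly $H^1$-coercive on the $\Omega$-complement of the vectors $t_l=\partial\Phi/\partial z^l$.*

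*Proof.* Let $L_0=K''(\Phi_0)$ and $t_l^0=\partial\Phi_0/\partial z^l$. On a single bullet, the one-form $\lambda=\frac12\Omega(\psi,\cdot)$ pulls back to $-P_j\cdot dy_j-E_j\,d\vartheta_j$, and $d\lambda=\Omega$. Hence $\Omega(t_k^0,t_l^0)$ is the canonical matrix up to $O(\delta^2)$.

Take a partition $\sum_{j=0}^N\chi_j^2=1$ with $|\nabla\chi_j|\lesssim1/d$, where for $j\ge1$ the function $\chi_j$ equals 1 on the ball of radius $d/4$ about $y_j$. Then

$$
\langle L_0f,f\rangle=\sum_j\langle L_0\chi_jf,\chi_jf\rangle+o(1)\|f\|_{H^1}^2 .
$$

If $f$ is $\Omega$-orthogonal to all $t_l^0$, each piece with $j\ge1$ satisfies the conditions of Lemma 1(i) up to $o(1)\|f\|_2$. On the remaining piece, $L_0=M_0+o(1)$. This proves coercivity for $\Phi_0$, and it persists for $\Phi=\Phi_0+O(\delta^2)$.

By the Lax-Milgram lemma and elliptic regularity, the map

$$
(\varphi,\mathcal Y)\mapsto\big(-iL_0\varphi-\mathcal Y\Phi_0,\ (\Omega(t_l^0,\varphi))_l\big)
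$$

from $H^{s+2}\times\mathbb R^{8N}$ to $H^s\times\mathbb R^{8N}$ has a uniformly bounded inverse for each $s\ge0$. The $\hat z$-derivatives of the inverse are then bounded too.

The residual of $(\Phi_0,\mathcal X_0)$ consists of products of different bullets, so it is $O(\delta^2)$. Suppose that $(\Phi,\mathcal X)=(\Phi_0,\mathcal X_0)+O(\delta^2)$ has residual $\mathcal E=O(\delta^k)$, with $k\ge2$. Solve $-iL_0\varphi-\mathcal Y\Phi_0=-\mathcal E$ with $\Omega(t_l^0,\varphi)=0$. Then $\varphi,\mathcal Y=O(\delta^k)$, and the residual of $(\Phi+\varphi,\mathcal X+\mathcal Y)$ is

$$
-i[\nabla K(\Phi+\varphi)-\nabla K(\Phi)-L_0\varphi]-\mathcal Y(\Phi-\Phi_0)-(\mathcal X+\mathcal Y)\varphi=O(\delta^{k+1}).
$$

Each step has a unique solution and so preserves equivariance. Finally, taking the $\Omega$-product of (6) with $t_l$ shows that $\mathcal X$ is within $O(\delta^n)$ of the Hamiltonian field, by which we replace it. ∎

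Next we derive the effective potential.

**Lemma 3.** *On bounded sets of $(p,I)$, away from the boundary of $\mathcal D$, there are coordinates $(\tilde y,\tilde\vartheta,\tilde p,\tilde I)=(y,\vartheta,p,I)+O(h)$ in which $\mathcal X$ is the canonical vector field of*

$$
\delta\,\omega\cdot\tilde I+h^4\mathcal H(\tilde y,\tilde p,\tilde I)+O(h^n).
$$

*The function $\mathcal H$ is invariant under Euclidean motions, and*

$$
\begin{aligned}
\mathcal H(y,p,I)&=\sum_j\Big(\frac{|p_j|^2}{2E_0}-\frac{\kappa'I_j^2}2\Big)+W(y)+O(h),\\
W(y)&=\sum_{i<j}\frac{A(r_{ij})^2}{2E_0\,\omega_{ij}^2}\Big[\Big(a+\frac1{r_{ij}}\Big)^2-\Big(a+\frac1d\Big)^2\Big].
\end{aligned}\tag{7}
$$

*These remainders are bounded with all derivatives in $(y,\vartheta,p,I)$. Moreover, $h^4\sum\tilde p_j=\sum P_j+O(\delta^2)$, with all $\hat z$-derivatives.*

*Proof.* Along the family of bullets at rest, $dH/dE=-\kappa(E)$. Hence

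$$
K(R_j)=\text{const}+\delta^2\big[|\hat P_j|^2/2E_0-\kappa'\hat E_j^2/2\big]+O(\delta^3).
$$

The cross terms of $K(\Phi_0)$ and all their $z$-derivatives are $O(\delta^2)$. In them we may therefore put $P_j=0$ and $E_j=E_0$, at a cost $O(\delta^3)$. Then $\nabla G(R_j)=-M_0R_j$. Monomials that involve three bullets, or two factors from each of two bullets, contribute $O(e^{-3a'd/2})$. The remaining cross terms are

$$
\sum_{i<j}\langle M_0R_i,R_j\rangle+\sum_{i\ne j}\langle\nabla G(R_i),R_j\rangle=-\sum_{i<j}\langle M_0R_i,R_j\rangle .
$$

The second harmonic contributes $O(e^{-3a'd/2})$ to $\langle M_0R_i,R_j\rangle$. The fundamental contributes $\cos\vartheta_{ij}\,(g*u_0)(y_i-y_j)$, where $g=(-\Delta+a^2)u_0=O(e^{-5ar/2})$. Since $g*(e^{-ar}/r)=4\pi u_0$, Lemma 1(ii) gives

$$
g*u_0=4\pi u_\infty^2e^{-ar}/r+O(e^{-2ar}).
$$

This recovers the potential of Ref. [9], with an error bound. Also $K(\Phi)-K(\Phi_0)=O(\delta^3)$, because $\nabla K(\Phi_0)=O(\delta)$. Thus

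$$
K\circ\Phi=\text{const}+\delta^2\Big[\sum_j\Big(\frac{|\hat P_j|^2}{2E_0}-\frac{\kappa'\hat E_j^2}2\Big)-h\sum_{i<j}A(r_{ij})\cos\vartheta_{ij}+O(\delta)\Big].\tag{8}
$$

In scaled coordinates, $\Phi^*\lambda=-\sum(P_j\cdot dy_j+E_j\,d\vartheta_j)+\delta\gamma$ with a one-form $\gamma=O(\delta)$. So $\Phi^*\Omega=\delta(\Omega_0+d\gamma)$, where $\Omega_0=dy\wedge d\hat P+d\vartheta\wedge d\hat E$. Following Moser [19], define $\mathcal W_t$ by $(\Omega_0+t\,d\gamma)(\mathcal W_t,\cdot)=-\gamma$. Its flow over $0\le t\le1$ is equivariant, moves $\hat z$ by $O(\delta)$, and pulls $\Phi^*\Omega$ back to $\delta\Omega_0$. It therefore preserves the form of (8).

In these new coordinates make the substitution (5). The symplectic form becomes $h^4(dy\wedge dp+d\vartheta\wedge dI)$. The cosines cancel, because $\omega\cdot\partial_\vartheta S=-\sum A(r_{ij})\cos\vartheta_{ij}$. Dividing (8) by $h^4$ and dropping a constant, we obtain the Hamiltonian

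$$
\delta\Big\{\omega\cdot I+h\Big[\frac{|p-\nabla_yS|^2}{2E_0}-\frac{\kappa'}2|I-\partial_\vartheta S|^2\Big]+O(h^2)\Big\}.
$$

Different pairs carry different Fourier modes in $\vartheta$. The phase averages of $|\nabla_yS|^2$ and $|\partial_\vartheta S|^2$ are therefore $\sum A'(r_{ij})^2/\omega_{ij}^2$ and $\sum A(r_{ij})^2/\omega_{ij}^2$. Since $A'=-(a+1/r)A$, the average of the square bracket is the leading part of (7).

It remains to remove the phases to high order. Suppose the phase-dependent part inside the braces is $h^kf$, with $k\ge1$ and $f$ of zero mean. Because $\omega$ is Diophantine, $\omega\cdot\partial_\vartheta f_1=f$ has a zero-mean solution with all derivatives bounded. The time-one flow of $h^kf_1$ cancels this term and produces only terms $O(h^{k+1})$. Finitely many such steps give the normal form. All the generators, and $S$ itself, are Euclidean invariant. So $\mathcal H$ is invariant, and only Moser's map changes the total momentum. ∎

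The potential $h^8W$ is the sum of the pair potentials (4), with $|\kappa_i-\kappa_j|$ replaced by its leading value $\delta|\omega_{ij}|$.

We now show that the full equations follow this reduced motion. Conservation of $K$ is not enough, since a transfer of energy between detuned bullets could feed the radiation. We supplement it with an adiabatic invariant, the number of radiation quanta. No information on internal modes or resonances of the bullets is needed. Choose $n\ge2m$, so that $h^n\le\rho^2$ and $\delta^{n-1}\le\rho^2$.

**Lemma 4.** *Suppose $\|\psi(0)-\Phi(z_*)\|_{H^1}\le\rho$, with $h^m\le\rho\le h^5$. Then $\psi=\Phi(z)+\xi$ with $|z(0)-z_*|\le C\rho$ and*

$$
\|\xi\|_2\le C\rho,\qquad\|\xi\|_{H^1}^2\le C\delta\rho,\qquad|\dot z-\mathcal X(z)|\le C\rho^2 .
$$

*These bounds hold for $Z\le c/\rho$, as long as $\hat z$ keeps a fixed distance from the boundary of $\mathcal D$.*

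*Proof.* We use the symplectic decomposition of Ref. [20]. The matrix $\Omega(t_k,t_l)$ is canonical up to $O(\delta)$, and $\partial_zt_l=O(1)$. The implicit function theorem therefore determines $z$ from the conditions $\Omega(t_l,\xi)=0$, with $|z(0)-z_*|+\|\xi(0)\|_{H^1}\lesssim\rho$.

We argue by continuity from the assumptions $\|\xi\|_2\le C_1\rho$ and $\|\xi\|_{H^1}^2\le\rho$. Until the last line, implied constants may depend on $C_1$. With $w=\dot z-\mathcal X$,

$$
\dot\xi=-iL\xi+\mathcal N+\mathcal E-w^lt_l,\qquad|\mathcal N|\lesssim|\xi|^2+|\xi|^3 .
$$

Differentiate $\Omega(t_k,\xi)=0$ in $Z$. The terms linear in $\xi$ and free of $w$ add up to $\Omega(\mathcal Xt_k+iLt_k,\xi)$. Differentiating (6) in $z^k$ gives

$$
-iLt_k=\mathcal Xt_k+(\partial_k\mathcal X^l)t_l+\partial_k\mathcal E,
$$

so these terms equal $-\Omega(\partial_k\mathcal E,\xi)$. Consequently

$$
|w|\lesssim\delta^{n-1}+\|\xi\|_2^2+\|\xi\|_3^3\lesssim\rho^2,\tag{9}
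$$

where we used $\|\xi\|_3^3\le\|\xi\|_2^{3/2}\|\xi\|_6^{3/2}\lesssim\rho^{9/4}$.

By (6) and the orthogonality conditions,

$$
K(\psi)=K(\Phi)+\Omega(\mathcal E,\xi)+\tfrac12\langle L\xi,\xi\rangle+O(\|\xi\|_{H^1}^3).
$$

The left side is conserved. The field $\mathcal X$ conserves $K\circ\Phi$, and $\partial_z(K\circ\Phi)=O(\delta)$, so $K(\Phi)$ changes at a rate $O(\delta\rho^2)$. Coercivity gives

$$
\|\xi\|_{H^1}^2\lesssim\rho^2+\delta\rho^2Z\lesssim\delta\rho,
$$

which improves the second assumption.

To improve the first, let $\Theta(z)$ be the $\Omega$-orthogonal projection onto the complement of the $t_l$. A prime on an operator will denote its derivative along $\mathcal X$, and a dagger its adjoint for $\langle\cdot,\cdot\rangle$. Define

$$
M=\Theta^\dagger L\Theta+(1-\Theta)^\dagger(1-\Theta)+i[\Theta',\Theta],\qquad\mathcal A=-iM .
$$

Since $i\Theta=\Theta^\dagger i$, the operator $M$ is symmetric. It is uniformly coercive on all of $H^1$, because its last term is $O(\delta)$. Also $M-M_0=O(1)$, because $1-\Theta$ is smoothing and of finite rank. Call $-iM$ *admissible* whenever $M$ has these three properties. Differentiating $\xi=\Theta\xi$ and using $\Theta\Theta'\Theta=0$ and (9), we find

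$$
\dot\xi=\mathcal A\xi+\mathcal N+f,\qquad f=\Theta\mathcal E-(1-\Theta)\mathcal N+(w\cdot\partial_z\Theta)\xi,\qquad\|f\|_2\lesssim\rho^2 .\tag{10}
$$

An admissible $\mathcal A$ is skew-adjoint on $H^1$ for the inner product $\langle M\cdot,\cdot\rangle$, with bounded inverse $M^{-1}i$. Put $\mathcal J(\mathcal A)=\mathcal A|\mathcal A|^{-1}$. Then $\mathcal J^2=-1$, $\mathcal J$ commutes with $\mathcal A$, and

$$
\Omega(\mathcal Jg_1,g_2)=\langle M|\mathcal A|^{-1}g_1,g_2\rangle
$$

is a positive symmetric form. We have $\langle Mg,g\rangle\asymp\|g\|_{H^1}^2$ and $\langle M|\mathcal A|^{-2}g,g\rangle=\langle ig,M^{-1}ig\rangle\asymp\|g\|_{H^{-1}}^2$. Interpolation gives, uniformly,

$$
\Omega(\mathcal Jg,g)\asymp\|g\|_2^2 .\tag{11}
$$

The operator $\mathcal A$ is skew-adjoint for this form too, so $\|(s-\mathcal A)^{-1}\|_{L^2\to L^2}\lesssim(1+|s|)^{-1}$ for real $s$. By the spectral theorem, $\mathcal J=\pi^{-1}\,\mathrm{p.v.}\!\int(s-\mathcal A)^{-1}ds$. For admissible $\mathcal A$ and $\mathcal B$ it follows that

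$$
\mathcal J(\mathcal B)-\mathcal J(\mathcal A)=\frac1\pi\int_{\mathbb R}(s-\mathcal B)^{-1}(\mathcal B-\mathcal A)(s-\mathcal A)^{-1}ds .
$$

This has two consequences. First, $\mathcal B-\mathcal A=O(\delta^k)$ implies $\mathcal J(\mathcal B)-\mathcal J(\mathcal A)=O(\delta^k)$. Second, take $\mathcal B=-iM_0$, for which $\mathcal J=-i$ and the resolvent has $L^2\to H^1$ norm $\lesssim(1+|s|)^{-1/2}$. We see that $\mathcal J(\mathcal A)+i$ and its $\hat z$-derivatives are bounded from $L^2$ to $H^1$.

We correct $\mathcal J$ for the slow motion by the superadiabatic iteration [21]:

$$
\mathcal A_0=\mathcal A,\qquad\mathcal J_k=\mathcal J(\mathcal A_k),\qquad\mathcal A_{k+1}=\mathcal A-\tfrac12\mathcal J_k\mathcal J_k' .
$$

The operators $\mathcal J_k$ and $\mathcal J_k'$ are $\Omega$-antisymmetric and anticommute. Their product is therefore $\Omega$-antisymmetric and $O(\delta)$, so each $\mathcal A_k$ is admissible. By induction, $\mathcal A_{k+1}-\mathcal A_k=O(\delta^{k+1})$. Since $[\frac12\mathcal J_k\mathcal J_k',\mathcal J_k]=\mathcal J_k'$,

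$$
\mathcal J_k'-[\mathcal A,\mathcal J_k]=[\mathcal A_k-\mathcal A_{k+1},\mathcal J_k]=O(\delta^{k+1}).
$$

The adiabatic invariant is $Q=\Omega(\mathcal J_n\xi,\xi)$. It is differentiable, because $\xi\in C(H^1)\cap C^1(H^{-1})$ and $\mathcal J_n$ preserves $H^1$. By (10),

$$
\dot Q=\Omega\big((\mathcal J_n'-[\mathcal A,\mathcal J_n]+w\cdot\partial_z\mathcal J_n)\xi,\xi\big)+2\Omega(\mathcal J_n\xi,\mathcal N+f).
$$

We have $|w|/\delta\lesssim\rho$, $\|\mathcal J_n\xi\|_6\lesssim\|\xi\|_2+\|\xi\|_6$ and $\|\mathcal N\|_{6/5}\lesssim\|\xi\|_2(\|\xi\|_3+\|\xi\|_6^2)$. Hence

$$
|\dot Q|\lesssim\rho^3+\rho\|\xi\|_6^2 .
$$

Regard (10) as the free equation $\dot\xi=-iM_0\xi$ with a source. The part $(\mathcal A+iM_0)\xi+f$ is $O(\rho)$ in $L^2$, and $\mathcal N$ is $O(\rho)$ in $L^{6/5}$. The endpoint Strichartz estimate [22] gives $\int\|\xi\|_6^2\,dZ\lesssim\rho^2$ on every interval of length at most one. With (11), this yields

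$$
\|\xi(Z)\|_2^2\le C_2\rho^2+C_3\rho^3(1+Z),
$$

where $C_2$ does not depend on $C_1$. Take $C_1^2=4C_2$ and then $c$ small. The first assumption improves as well. ∎

*Proof of the Theorem.* Shift all the momenta of $z^0$ by a common vector so that $\sum\tilde p_j=0$. By the last statement of Lemma 3 and the contraction principle, a shift of size $O(\delta^2)$ does this. Call the result $z_*$ and put $\psi_*=\Phi(z_*)$. Then $\|\psi_*-\Phi_0(z^0)\|_{H^1}\lesssim\delta^2=h^6$.

We may assume $\eta$ is small. Consider the largest interval in $[0,c/\rho]$ on which $\mathrm{dev}(z)\le\eta$ and $|I-I(0)|\le1$. There all $r_{ij}\ge d$, and Lemmas 3 and 4 apply. The map from $z$ to the normal coordinates has derivative $O(h^{-4})$. Therefore, up to errors $O(h^{-4}\rho^2)$,

$$
\dot{\tilde y}=h^4\partial_{\tilde p}\mathcal H,\qquad\dot{\tilde p}=-h^4\partial_{\tilde y}\mathcal H,\qquad\dot{\tilde I}=0 .\tag{12}
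$$

The errors integrate to $O(h^{-4}\rho)=O(h)$. So $\tilde I$ and $\mathcal H$ change by $O(h)$, and the bound on $I$ is never reached. By translation invariance, $\Pi=\sum\tilde p_j$ stays $O(h^{-4}\rho)$.

Let $\ell=\sum(y_j-\bar y)\times p_j$, and let $\tilde\ell$ be the same expression in the normal coordinates. Rotation invariance and $\sum_j\partial_{\tilde p_j}\mathcal H=\Pi/E_0+O(h)$ give

$$
|\dot{\tilde\ell}|\lesssim h^5|\Pi|+d\,h^{-4}\rho^2 .
$$

So $\tilde\ell$ changes by $O(dh)$. Since $h$ is exponentially small in $d$, both $\ell$ and

$$
\Lambda=d^2\Big[\sum_j\frac{|p_j|^2}{2E_0}+W(y)\Big]
$$

are constant on the whole interval, up to $o(1)$ as $d\to\infty$.

For a bond $b=ij$, put $s_b=r_{ij}-d$. The other pairs are farther apart than $d$ by a fixed factor and contribute $o(1)$ to $\Lambda$. By (7),

$$
d^2W=\sum_b\frac{\phi(s_b)}{\omega_b^2}+o(1),\qquad\phi(s)=-\frac a{E_0}\,s\,e^{-2as}.
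$$

The function $\phi$ has its unique minimum at $s_*=1/(2a)$.

Suppose that $\mathrm{dev}$ reaches $\eta$ for a sequence of solutions with $d\to\infty$ and $\eta'\to0$. At those distances pass to subsequential limits $\zeta_j'$ of $(y_j-\bar y)/d$, $\mu_j$ of $(d/E_0)p_j$, and $s_b$. The limit has deviation exactly $\eta$, and all the bonds of $\zeta'$ have length 1. With $\mathcal I=\sum|\zeta_j|^2$, the two conservation laws become

$$
\frac{E_*}2\Big(\sum|\mu_j|^2-\nu^2\mathcal I\Big)+\sum_b\frac{\phi(s_b)-\phi(s_*)}{\omega_b^2}=0,\qquad\sum\mu_j\cdot(\mathbf e\times\zeta_j')=\nu\mathcal I .\tag{13}
$$

For a rigid shape $\nu=0$, so $\mu_j=0$ and $s_b=s_*$. Since $\eta$ is small, $\zeta'$ is congruent to $\zeta$. The deviation is then zero, a contradiction.

For a ring, the discrete Fourier transform gives

$$
\sum|\mathbf e\times\zeta_j'|^2\le\sum|\zeta_j'|^2\le\frac{\sum_{j=1}^N|\zeta_{j+1}'-\zeta_j'|^2}{4\sin^2(\pi/N)}=\mathcal I .
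$$

The second relation in (13) and the Cauchy-Schwarz inequality imply $\sum|\mu_j|^2\ge\nu^2\mathcal I$. As $\nu\ne0$, the first relation forces equality throughout. Thus $s_b=s_*$, $\mu_j=\nu\,\mathbf e\times\zeta_j'$, and $\zeta_j'=\mathrm{Re}(\mathbf b\,e^{2\pi ij/N})$ with a complex vector $\mathbf b\perp\mathbf e$. The squared side lengths are

$$
2\sin^2(\pi/N)\big[\,|\mathbf b|^2-\mathrm{Re}\big(\mathbf b\cdot\mathbf b\;e^{2\pi i(2j+1)/N}\big)\big].
$$

For $N\ne2,4$ they are all equal only if $\mathbf b\cdot\mathbf b=0$, which means that the polygon is regular. For $N=2$ regularity is automatic. Again the deviation is zero, a contradiction.

Hence, for small $\eta'$ and large $d$, the interval is all of $[0,c/\rho]$. Lemma 4 gives $\|\psi-\Phi_0(z)\|_{H^1}\lesssim\delta^2+\sqrt{\delta\rho}\lesssim h^4$, and (5) bounds the changes of $E_j$. Finally, (12) gives $\dot{\tilde y}_j=h^4(p_j/E_0+O(h))$, from which the angular velocity follows. ∎

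The initial phase distribution, which decides the fate of the clusters in Ref. [3], is free here. Any staircase is allowed, provided the bullets receive the small kicks prescribed by (5). A ring carries its orbital angular momentum $h^4\ell$ in the motion of the bullets, and its rotation keeps it taut. The square is excluded because all rhombi of a given side have the same moment of inertia. Four bullets bind as a tetrahedron instead.

In summary, detuning turns the phase-sensitive interaction of light bullets into a bond, and molecules with any number $N\ge2$ of bullets exist in the medium (1). They survive arbitrarily many revolutions under perturbations of any form, with a proved lower bound on their lifetime. The result is asymptotic. It needs a small positive mismatch and widely spaced bullets, the admissible noise is exponentially small in the spacing, and the constants have not been evaluated. It does not assert stability for all $Z$, and it does not apply to the dense phase-locked rings simulated in Ref. [3].

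The potential (4) involves only the tail of a single soliton and the slope of its energy curve. The condition that $E\,d\kappa/dE$ slightly exceed $2\kappa$ therefore suggests where to look for such molecules in other systems, including cubic-quintic media, atomic-molecular condensates and quantum droplets.

**Appendix.** For completeness we prove the property of (2) used in Lemma 1. The result is due to Chen and Wang [16], whose proof also uses a rearrangement of the derivative and a dilation identity. The notation here is local.

Let $G=(-\Delta+4)^{-1}$. By symmetric rearrangement and radial compactness, $\|U\|_{H^1}^4/\int U^2G(U^2)$ has a positive radial decreasing minimizer. A multiple of it solves (2) with $V=G(U^2)$, and $U',V'<0$ for $r>0$. The real Hessian is proportional to

$$
\int\big[|\nabla\xi|^2+(1-V)\xi^2+\tfrac12|\nabla\chi|^2+2\chi^2-2U\xi\chi\big].
$$

In the spherical harmonic sector $l\ge1$, write the radial parts as $\xi=U'f$, $\chi=V'g$. The form becomes

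$$
\int\Big[U'^2f'^2+\tfrac12V'^2g'^2+UU'V'(f-g)^2+\frac{l(l+1)-2}{r^2}\big(\xi^2+\tfrac12\chi^2\big)\Big],
$$

which vanishes only on translations.

In general, put $\xi=Uf$ and minimize over $\chi$. This gives $\chi_f=2G(U^2f)$ and the form $B(f)=\int U^2(|\nabla f|^2-f\chi_f)$. We have $B(1)<0$. The $B$-orthogonal complement of the constants is $\mathcal F=\{f:\int U^2Vf=0\}$, and on it $B\ge0$ by minimality. So there is one negative direction, and the kernel is the set of zeros of $B$ in $\mathcal F$.

Let $f\in\mathcal F$ be radial, nonincreasing and nonzero. It changes sign once, from plus to minus. By the maximum principle, each interval where $\chi_f$ has a given sign meets the set where $f$ has that sign. Since $\int U^2\chi_f=2\int U^2Vf=0$, the function $\chi_f$ also changes sign exactly once, from plus to minus. It follows that $\int U^2\chi_f\,g\ge0$ for nonincreasing $g$, strictly if $g$ is strictly decreasing.

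Suppose there is a nonzero radial $f$ in the kernel. Split $f'$ into its negative and positive parts to write $f=f_1-f_2$, with nonincreasing $f_1,f_2\in\mathcal F$. Hardy's inequality for the exponential weight $U^2$ ensures $Uf_k\in H^1$. Then $B(f_1+f_2)=B(f)-4\int U^2\chi_{f_1}f_2\le0$, so we may assume that $f$ is nonincreasing.

Testing the linearized equations against $(2U+rU',2V+rV')$ gives $\int(U^2f+2V\chi_f)=0$. Also $\int U^2f=2\int\chi_f$. Hence $\int(1+V)\chi_f=0$. This is impossible if $g=-(1+V)/U^2$ is strictly decreasing, which we now check. From (2),

$$
-\Delta(U-V)=3U-(U-V)(U+4),\qquad-\Delta(U-2V)=8V-U(1+2U-V).
$$

The right sides are negative where $U-V\ge3$ and where $U-2V\ge2$, respectively. The maximum principle gives $U<V+3$ and $U<2(1+V)$. Next,

$$
(-\Delta+2r^{-2}+4+U)(V'-U')=(3+V-U)|U'|\ge0,
$$

so $|V'|\le|U'|$. Thus $|V'|/(1+V)<2|U'|/U$ for $r>0$, as required. ∎
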